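\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\n}{\mathsf n}
\newcommand{\eps}{\varepsilon}

\title{A Derivation of Transition State Theory from Newton's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive kinetic Monte Carlo, with the rates of transition state theory, from the deterministic dynamics of an isolated system with $d\ge3$ degrees of freedom. The limit is taken at a fixed potential, as the energy decreases to the barrier height. It holds for a set of potentials which is dense in the uniform norm, each of them smooth except at finitely many points. For these potentials we also find how weak a collisional thermostat can be before the Arrhenius law behind temperature accelerated dynamics fails.
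\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{TRANSITION STATE THEORY FROM NEWTON'S EQUATIONS}{TRANSITION STATE THEORY FROM NEWTON'S EQUATIONS}

\section{Introduction}

Let $X_t=(q_t,p_t)\in\R^d\times\R^d$ solve {\em Newton's equations}
\begin{equation}\label{newton}
\dot q_t=p_t,\qquad \dot p_t=-\nabla V(q_t),
\end{equation}
which conserve the energy $H=|p|^2/2+V(q)$. When the energy is slightly above a barrier, the wells of $V$ communicate through narrow necks around saddle points. It is standard practice to replace the motion between the wells by a Markov jump process, called {\em kinetic Monte Carlo} (KMC). Temperature accelerated dynamics (TAD)~\cite{SV}, Vineyard's rate formula~\cite{Vineyard} and the RRKM theory of chemical reactions~\cite{Marcus} are all built on this replacement. Two hypotheses are involved:
\begin{itemize}
\item[(H1)] the trajectory forgets how it entered a well, so that the time to leave is exponential, and independent of the past and of the way out; and
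\item[(H2)] the rate of leaving through a saddle point is given by {\em transition state theory} (TST), that is, by the flux through the neck divided by the phase space volume of the well.
\end{itemize}

Mathematical justifications of (H1)-(H2) have relied on noise. Aristoff and Leli\`evre~\cite{AL} analyzed TAD for the overdamped Langevin dynamics using quasistationary distributions, and proved the Arrhenius extrapolation rule in one dimension. Exit rates in higher dimensions were obtained in~\cite{DLLN,LLN}, and the Eyring-Kramers law for the Langevin dynamics with fixed positive friction in~\cite{LRS}. In these works the noise causes the loss of memory, and the prefactors depend on the friction. But TST is a theory about~\eqref{newton} itself, and simulations often use a very weak thermostat, or none.

For~\eqref{newton}, (H1) contains the {\em random gap assumption} of Slater and Thiele~\cite{Thiele}. The mean time between crossings equals the volume of the trajectories which eventually leave the well, divided by the flux. The law of this time, and the size of that volume, have been studied numerically; see~\cite{DB,EWW}. Markov limits are known for metastable expanding maps~\cite{DW,KL}, and some special potentials are known to have an ergodic flow~\cite{DL}. We are not aware of a potential for which (H1) has been proved at a saddle point. It is false for some: if $V$ is a double well in $q_1$ plus a harmonic function of the other coordinates, a trajectory which crosses the barrier comes back after one oscillation. Moreover, generic smooth Hamiltonians are not ergodic~\cite{MM}.

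In this article we show that every landscape is uniformly close to one for which (H1)-(H2) become {\em exact} as the energy decreases to the barrier height; see Theorem~\ref{mainthm} below. There is no noise and no heat bath, nothing is assumed about ergodicity, and the potential does not depend on the energy. The volume in (H2) is that of the trajectories which eventually leave, as proposed in~\cite{DB}, and it can be made an arbitrarily large fraction of the well. We deduce the RRKM formula for the thermal rate, uniformly in the collision frequency; see Corollary~\ref{falloff}.

The result has a limitation which we state at the outset. Our potentials are constructed, and they are not smooth everywhere. They are $C^\infty$ near the saddle points and outside a finite set, but the force is not bounded near this set. We do not prove (H1)-(H2) for typical smooth potentials.

The proof uses an {\em idealized dynamics}, in which the velocity is deflected at random in a few small balls. On any given range of energies, the random deflections can be replaced by a fixed cloud of tiny bumps in the potential. This is a version of the Boltzmann-Grad limit for the Lorentz gas~\cite{BBS,Gallavotti,Spohn}. At lower energies the trajectory has time to meet the same bump twice, and a second, finer cloud takes over, and so on. The difficulty is to leave no energy uncovered. For this we need a criterion for (H1)-(H2) which is uniform in the size of the bumps just placed (Theorem~\ref{ideal}). Constructions by successive approximation go back to~\cite{AK,OU}, and the link between exponential laws and the agreement of hitting and return times is from~\cite{HSV}.

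Section~\ref{sec:main} contains the main results. In Section~\ref{sec:ideal} we introduce and analyze the idealized dynamics. In Section~\ref{sec:bumps} we replace random deflections by bumps, and in Section~\ref{sec:proof} we iterate this to construct the potential.

\section{Transition state theory and the main result}\label{sec:main}

\subsection{Wells, channels and rates}
Let $d\ge3$ and let $V_0\in C^\infty(\R^d)$ tend to $+\infty$ at infinity. We take the barrier height to be $0$, and assume:
\begin{itemize}
\item[(A1)] $\{V_0\le0\}$ is connected, and the critical points in it are nondegenerate;
\item[(A2)] the critical points on $\{V_0=0\}$ are saddle points $x_1,\dots,x_k$ of index one, with $k\ge1$.
\end{itemize}
A {\em well} $D$ is a component of $\{V_0<0\}$. Through each $x_i$ we put a small flat disc, normal to the unstable eigenvector of $\nabla^2V_0(x_i)$. For small $E_0>0$, the discs cut $\{V_0<3E_0\}$ into open pieces $\hat D\supset D$, one for each well. A {\em channel} $a$ is a disc together with a direction of crossing, and $D(a)$ is the well that it enters. Along a trajectory, $\tau_1$ is the first positive crossing time, $\tau_n$ is the time between crossings $n-1$ and $n$, and $a_n$ is the channel of crossing $n$.

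Let $V$ be close to $V_0$, with the same second order Taylor polynomials at the $x_i$. We write $\Sigma_E=\{H=E\}$, and $\Sigma_E(D)$ for the part of $\Sigma_E$ over $\hat D$. The flow preserves the Liouville measure $\mu_E=|p|^{d-2}\,dq\,d\theta$, where $\theta=p/|p|$. Its flux through a channel $a$ is the measure $dq_\perp dp_\perp$, where $\perp$ denotes the components along the disc. Let $\Phi_a$ be its mass and $\nu_a$ the normalized measure, and let $\nu$ be the mixture of the $\nu_a$ with weights proportional to $\Phi_a$. If $\omega_{a,2}^2,\dots,\omega_{a,d}^2$ are the positive eigenvalues of the Hessian at the saddle point, then as $E\downarrow0$,
\begin{equation}\label{flux}
\Phi_a=(1+o(1))\,\varphi_aE^{d-1},\qquad \varphi_a=\frac{(2\pi)^{d-1}}{(d-1)!\,\omega_{a,2}\cdots\omega_{a,d}}.
\end{equation}
The {\em reactive volume} of $D$ is $\Omega_E(D)=\mu_E\{x\in\Sigma_E(D):\tau_1<\infty\}$.

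We use two standard consequences of stationarity. First, starting from $\nu$ there are almost surely infinitely many crossings, and the state at each of them has law $\nu$. Second, for $f\ge0$ we have Kac's formula
\begin{equation}\label{kac}
\int_{\Sigma_E(D)}\E_x[f(\tau_1,a_1);\,\tau_1<\infty]\,\mu_E(dx)=\sum_{a:\,D(a)=D}\Phi_a\,\E_{\nu_a}\int_0^{\tau_1}f(t,a_1)\,dt.
\end{equation}
Both facts also hold for the Markov processes of Section~\ref{sec:ideal}.

Given positive numbers $\Omega(D)$, set $\kappa_b=\varphi_b/\Omega(D)$ for each channel $b$ leaving $D$, and let $\kappa_D$ be the sum of these rates. By {\em KMC with volumes $\Omega$} we mean the following random sequence $(s_n,a_n)$. Given the past and $D=D(a_{n-1})$, the time $s_n$ is exponential with parameter $\kappa_D$, and independently $a_n=b$ with probability $\kappa_b/\kappa_D$.

\subsection{Statement of the main result}

\begin{theorem}\label{mainthm}
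Assume (A1)-(A2), and let $\delta>0$ and $m\in\mathbb N$. There is a potential $V=V_0+R+W$ with the following properties.
\begin{itemize}
\item[(i)] $R$ is smooth, $\|R\|_{C^m}\le\delta$, and $R$, $\nabla R$, $\nabla^2R$ vanish at the $x_i$. The function $W$ is continuous, it is $C^\infty$ outside a set $Z$ of at most $2k$ points, and
\[
0\le W\le\delta,\qquad \|\nabla W\|_{L^1}\le\delta .
\]
Its support has volume at most $\delta$, lies in $\{V_0<0\}$, and contains no critical point of $V_0$.
\item[(ii)] For each well, $\Omega(D)=\lim_{E\downarrow0}\Omega_E(D)$ exists, and $\Omega(D)\ge(1-\delta)\,\mu_0(\Sigma_0(D))$.
\item[(iii)] Let $X_t$ solve~\eqref{newton} at energy $E$, with $X_0\sim\nu_a$. As $E\downarrow0$, the sequence $(E^{d-1}\tau_n,a_n)_{n\ge1}$ converges in law to KMC with volumes $\Omega$, started from $a_0=a$.
\end{itemize}
\end{theorem}

The flux through a sphere of radius $r$ in position space is $O(r^{d-1})$. So at every energy almost every trajectory avoids $Z$, and is a classical solution of~\eqref{newton} for all time.

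\subsection{The Arrhenius law}
We now introduce temperature through the {\em strong collision model} of RRKM theory~\cite{EWW,Thiele}. Fix a well $D$, and let $\pi_\beta$ be the probability measure with density $Z_\beta^{-1}e^{-\beta H}$ on $\{q\in\hat D,\ H\le E_0\}$. The state starts from $\pi_\beta$, follows~\eqref{newton}, and is drawn again from $\pi_\beta$ at the times of a Poisson process of rate $\gamma$. The exit rate through a channel $b$ is $K_b=\PP(a_1=b)/\E[\tau_1]$.

\begin{corollary}\label{falloff}
For the potential of Theorem~\ref{mainthm}, as $\beta\to\infty$ and uniformly in $\gamma>0$,
\begin{equation}\label{rrkm}
K_b=\frac{1+o(1)}{Z_\beta}\int_0^\infty\frac{\gamma\,\varphi_bE^{d-1}}{\gamma+\kappa_DE^{d-1}}\,e^{-\beta E}\,dE .
\end{equation}
\end{corollary}

\begin{proof}
Let $P_b$ be the probability of leaving through $b$ before the first collision. Then $K_b=\gamma P_b/(1-\sum_{b'}P_{b'})$, and $\sum_{b'}P_{b'}\le\pi_\beta(H>0)\to0$. By~\eqref{kac},
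\[
\gamma P_b=\frac1{Z_\beta}\int_0^{E_0}\sum_{a:\,D(a)=D}\Phi_a\,\E_{\nu_a}\big[1-e^{-\gamma\tau_1};\,a_1=b\big]\,e^{-\beta E}\,dE,
\]
where the expectations refer to~\eqref{newton}. Put $s=E^{d-1}\tau_1$. By (ii), \eqref{kac} with $f=1$, and Fatou's lemma, the mean of $s$ converges to the mean of its limit law. So $s$ is uniformly integrable. The limit law has no atom at $0$. It follows that, as $E\downarrow0$ and uniformly in $z>0$,
\[
\E_{\nu_a}\big[1-e^{-zs};\,a_1=b\big]=(1+o(1))\,\frac{\kappa_b}{\kappa_D}\,\frac z{z+\kappa_D}.
\]
Take $z=\gamma E^{1-d}$ and use~\eqref{flux}. Energies above a fixed $E'>0$ contribute $O(\min(\gamma,1)e^{-\beta E'})$ to both integrals, while the integral in~\eqref{rrkm} is at least $c\min(\gamma,1)\beta^{-d}$.
\end{proof}

Suppose that $V$ has a unique global minimum $x_0$ in $D$, with Hessian eigenvalues $\omega_{0,l}^2>0$. (Our construction preserves this property of $V_0$.) If $\gamma\beta^{d-1}\to\infty$, then~\eqref{rrkm} is Vineyard's formula
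\[
K_b=(1+o(1))\,\frac{\omega_{0,1}\cdots\omega_{0,d}}{2\pi\,\omega_{b,2}\cdots\omega_{b,d}}\;e^{-\beta|V(x_0)|}.
\]
So the extrapolation rule of TAD is correct in this model whenever $\gamma\gg\beta^{1-d}$ at both temperatures. If instead $\gamma\ll\beta^{1-d}$ at both, the prefactor is proportional to $\gamma\beta^{d-1}$, and the rule must be multiplied by $(\beta^{hi}/\beta^{lo})^{d-1}$.

\section{An idealized dynamics and its analysis}\label{sec:ideal}

Below, $c$ and $C$ are positive constants which may change from line to line. For a ball $G$, $rG$ is the concentric ball with $r$ times the radius. A trajectory {\em meets} a subset of $\R^d$ if its position does so at some time $t\ge0$. Each channel $a$ has an {\em unstable branch}: the trajectory of energy $0$ which leaves the saddle point into $D(a)$.

\subsection{Notation and a class of potentials}\label{sec:class}
We may assume that $\delta<1/10$ and $m\ge3$. Let $v(D)$ be the value of $\mu_0(\Sigma_0(D))$ for $V_0$.

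We first choose the region to be perturbed. In each $D$, away from the critical points, take finitely many closed $(d-1)$-dimensional balls such that the points of $\Sigma_0(D)$ whose $V_0$-trajectory meets one of them have measure greater than $(1-\delta/4)v(D)$. This is possible because almost every trajectory crosses a hyperplane $\{q_l=r\}$ with $r$ rational at a noncritical point. Add a point of each unstable branch entering $D$, join these pieces by arcs, and take a thin neighborhood. We obtain connected open sets $O_D\Subset D$ whose closures contain no critical point and have total volume less than $\delta$. Let $K\subset\{V_0<0\}$ be a compact neighborhood of these closures, again without critical points.

Let $\V$ be the set of potentials $U=V_0+f$, where $f$ is smooth and supported in a fixed large closed ball, $f$, $\nabla f$ and $\nabla^2f$ vanish at the $x_i$, and
\[
\|f\|_\infty<\eta_0,\qquad \|f\|_{C^3(\R^d\setminus K)}<\eta_0 .
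\]
With the $C^\infty$ topology, $\V$ is a Baire space. We take $E_0$ small, and then $\eta_0<\min(E_0,\delta)$ small. Then the following hold for all $U\in\V$. For $0\le E\le2E_0$, the speed over $K$ is bounded below. For $0<E\le2E_0$, $\Sigma_E$ is connected and contains no equilibrium. At $E=0$ there are no crossings, and $\mu_0(\Sigma_0(D))\le(1+\delta/4)v(D)$. Finally, \eqref{flux} holds uniformly in $U$.

Near a saddle point, choose coordinates in which $2U=-\lambda^2q_1^2+\sum_{l\ge2}\omega_l^2q_l^2+O(|q|^3)$. Put $\xi_\pm=p_1\pm\lambda q_1$, $\zeta=(p_l,\omega_lq_l)_{l\ge2}$ and $\xi=(\xi_+,\xi_-,\zeta)$. Uniformly in $U\in\V$,
\begin{equation}\label{local}
\dot\xi_\pm=\pm\lambda\xi_\pm+O(|\xi|^2),\quad \tfrac d{dt}|\zeta|^2=O(|\xi|^3),\quad 2H=\xi_+\xi_-+|\zeta|^2+O(|\xi|^3).
\end{equation}
In a small ball $\{|\xi|\le r_1\}$, which does not lie over $K$, this has two consequences.
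\begin{itemize}
\item[(L1)] The flow points strictly into the cones $C^\pm=\{\pm\xi_+\ge(\xi_-^2+|\zeta|^2)^{1/2}\}\setminus\{0\}$. In the interior of $C^\pm$ we have $\pm q_1>0$, and $|\xi_+|$ grows at exponential rate at least $\lambda/2$.
\item[(L2)] A half trajectory of energy $0$ which stays in the ball lies on the stable or unstable curve of the saddle point.
\end{itemize}
For (L2), note that $|\xi|^2\le C(\xi_+^2+\xi_-^2)$ when $H=0$. So $L=\xi_+^2-\xi_-^2$ satisfies $\dot L\ge c|\xi|^2\ge c|L|$. On a half trajectory in the ball, $L$ and then $\xi$ must tend to $0$ exponentially fast.

\subsection{The idealized dynamics}
Let $w(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, and $w(x)=0$ otherwise. For a unit vector $\n$ with $p\cdot\n>0$, consider a particle which enters the potential $Aw$ at the point $-\n$ with momentum $p$. Let $S_A(p,\n)$ be its outgoing momentum. We always take $0<A\le A_0$, where $A_0<\eta_0/4$ is small compared with the kinetic energy over $K$.

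A {\em cloud} is a pair $(\rho,A)$, where the density $\rho\ge0$ is smooth and supported in the interior of $K$. Its {\em strength} is $A\|\rho\|_\infty$. A {\em model} $\M$ is a potential $U\in\V$ together with finitely many clouds. Its idealized dynamics follows Newton's equations for $U$, except that each cloud causes {\em collisions}
\[
p\mapsto S_A(p,\n)\quad\hbox{at rate}\quad \rho(q)\,(p\cdot\n)_+\,d\n .
\]
The total rate is $v_*\rho(q)|p|$, where $v_*$ is the volume of the unit ball of $\R^{d-1}$.

The map $S_A$ is Lipschitz, preserves $|p|$, and satisfies $|S_A(p,\n)-p|\le CA$. A collision turns $p$, in a uniformly distributed direction, by an angle $\Theta(h,|p|)\in(0,\pi/2)$, where $h\in(0,1)$ is the impact parameter. So the collision kernel on the sphere of directions is symmetric. Hence $\mu_E$ is invariant, and the stationary process is invariant under reversal of time and momentum.

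We will also use that {\em for fixed $A$, the law of the outgoing direction is absolutely continuous, uniformly in $|p|$}. To see this, let $r(y)$ be the inverse of $y=r(1-2Aw(r)/|p|^2)^{1/2}$. The classical formula
\[
\Theta=\pi-2h\int_h^\infty(y^2-h^2)^{-1/2}\,d\log r(y)
\]
shows that $\Theta$ is analytic in $h\in(0,1)$. It is not constant, since it tends to $0$ as $h\to1$. Thus $\partial_h\Theta\ne0$ for almost every $h$. Uniformity follows by compactness, as $\Theta$ is smooth in $(h,|p|)$.

To compare laws, list as $F_1,F_2,\dots$ all the functionals
\[
1_{\{a_0=b_0,\dots,a_n=b_n\}}\exp(-z_1s_1-\dots-z_ns_n),\qquad z_l\in\{1,2,\dots\},
\]
in such a way that $n\le r$ for $F_r$. Let $\Lambda(\M,E)$ be the sequence of their expectations for $\M$ started from $\nu$, where $a_0$ is the initial channel and $s_l=E^{d-1}\tau_l$. Let $\Lambda(\Omega)$ be the same sequence for KMC with volumes $\Omega$, where $a_0=a$ with probability proportional to $\varphi_a$. We set $\|\Lambda\|=\sum_r2^{-r}|\Lambda_r|$. Convergence to $\Lambda(\Omega)$ in this norm implies convergence in law to KMC.

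\subsection{The idealized dynamics obeys TST}
Fix $\eps>0$ and volumes $\Omega(D)\in[v(D)/2,2v(D)]$. For each channel fix a ball $G_a\subset D(a)$ with $2G_a\subset K$. Given constants $M$, $\rho_*$, $A$ and $T$, consider these conditions on a model at energy $E$. They are required for every $a$, with $D=D(a)$.
\begin{itemize}
\item[(I1)] We have $\|U\|_{C^2(2G_a)}\le M$. Only one cloud is present on $2G_a$, and it has amplitude $A$ and density $\rho_*$ there.
\item[(I2)] Started from $\nu_a$, with probability at least $1-\eps$ the process reaches $\frac12G_a$ before time $1/E$ and before any further crossing.
\item[(I3)] $\displaystyle\int_{\Sigma_E(D)}\PP_x\Big(\int_0^T1_{G_a}(q_t)\,dt>1\Big)\,\mu_E(dx)>\Omega(D)-\eps$.
\item[(I4)] There is a set $\mathcal A_D\subset\Sigma_E(D)$ with $\mu_E(\mathcal A_D)\le\Omega(D)+\eps$ such that, from $\Sigma_E(D)\setminus\mathcal A_D$, the process never crosses a disc and never meets $G_a$.
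\end{itemize}
Our aim here is the following criterion. Note that it involves no bound on the derivatives of $U$ in the rest of $K$.

\begin{theorem}\label{ideal}
Given the balls, $M$ and $\eps$, there is $\rho_*$ with the following property. For all $A$ and $T$ there is $E_*>0$ such that, for any model satisfying (I1)-(I4) at an energy $0<E\le E_*$,
\[
\|\Lambda(\M,E)-\Lambda(\Omega)\|\le C_0\,\eps .
\]
The constant $C_0$ depends only on $V_0$.
\end{theorem}

We need two lemmas. The first says that a function which changes little along the process is nearly constant where collisions take place. For bounded $u$ on $\Sigma_E$, put
\[
\mathcal D(u)=\sup_{0\le t\le1}\int\E_x|u(X_t)-u(x)|^2\,\mu_E(dx).
\]

\begin{lemma}\label{poincare}
Let $G$ be a ball with $2G\subset K$. Suppose that only one cloud $(\rho,A)$ is present on $2G$, and that $0<\rho_-\le\rho\le\rho_+$ and $\|U\|_{C^2}\le M$ there. Then for $0\le E\le E_0$,
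\[
\inf_{c\in\R}\int_{\{q\in G\}}|u-c|^2\,d\mu_E\le C\,\mathcal D(u),\qquad C=C(G,M,A,\rho_\pm).
\]
\end{lemma}

\begin{proof}
Let $\phi_t$ be the Newtonian flow. Choose $t_0\le1$ so small that the distance traveled in time $t_0$ is less than one eighth of the radius of $G$. Paths without collisions give
\begin{equation}\label{flight}
\int_{\{q\in\frac74G\}}|u\circ\phi_t-u|^2\,d\mu_E\le C\mathcal D(u),\qquad 0\le t\le t_0 .
\end{equation}
Now consider paths with exactly one collision in $[0,t_0]$, at time $t$, from $y=(q,p)$ to $y'=(q,S_A(p,\n))$. They give
\[
\int_0^{t_0}\!\int_{\{q\in\frac32G\}}\!\int|u(\phi_{t_0-t}y')-u(\phi_{-t}y)|^2\,(p\cdot\n)_+\,d\n\,\mu_E(dy)\,dt\le C\mathcal D(u).
\]
Here $y$ and $y'$ have the same marginal, so by~\eqref{flight} the same bound holds for $|u(y')-u(y)|^2$.

Turning by an angle $\Theta$ in a uniform direction acts on spherical harmonics of degree $l$ with eigenvalue $\E(\cos\Theta+iY\sin\Theta)^l$, where $Y$ is one coordinate of a uniform point of $S^{d-2}$. As $d\ge3$, for $l\ge1$ the modulus is at most $\E(\cos^2\Theta+Y^2\sin^2\Theta)^{1/2}<1$. So the collision kernel has a spectral gap, uniformly in $|p|$. With $\bar u(q)$ the average of $u$ over directions, we get
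\[
\int_{\{q\in\frac32G\}}|u-\bar u|^2\,d\mu_E\le C\mathcal D(u).
\]
Together with~\eqref{flight}, this bounds $\int_{\{q\in G\}}|\bar u(q_t)-\bar u(q)|^2d\mu_E$ for $t\le t_0$, where $q_t$ is the position of $\phi_t(q,p)$. If $t_0$ is small in terms of $M$, then
\begin{equation}\label{expmap}
t\theta\mapsto q_t\ \hbox{ is bi-Lipschitz on }\{t\le t_0\},\hbox{ and its image contains }B(q,ct_0),
\end{equation}
because its derivative is $|p|\,\mathrm{Id}+O(t_0)$. Therefore $\int_G\int_{B(q,ct_0)}|\bar u(q')-\bar u(q)|^2dq'dq\le C\mathcal D(u)$. Cover $G$ by finitely many overlapping sets of diameter less than $ct_0$ and compare the averages of $\bar u$ on them. This gives the result.
\end{proof}

The second lemma says that two collisions spread out a point mass.

\begin{lemma}\label{spread}
Assume (I1) and start anywhere over the closure of $\frac12G_a$. Let $\sigma$ be the time of the second collision. There are $t_0\le1$ and $\rho_*$, depending only on the balls, $M$ and $\eps$, such that $\PP(\sigma\le t_0)\ge1-\eps$ and the process stays over $G_a$ up to time $t_0$. For fixed $A$, the law of $X_\sigma$ on $\{\sigma\le t_0\}$ is absolutely continuous with respect to $\mu_E$, uniformly in the starting point, the model and $E$.
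\end{lemma}

\begin{proof}
Take $t_0$ as in the last proof. The collision rate is at least $c\rho_*$, which gives the first claim for large $\rho_*$. Let $\eta>0$. After discarding an event of probability $\eta$, both outgoing directions have bounded conditional densities, and the time between the two collisions is bounded below. This time also has a bounded conditional density. By~\eqref{expmap} the position of the second collision then has a bounded density, and hence so has $X_\sigma$. The bounds depend only on $\eta$, $A$, $\rho_*$, $M$ and the balls.
\end{proof}

{\em Proof of Theorem~\ref{ideal}.}
Take $\rho_*$ from Lemma~\ref{spread}. Below, $o(1)$ refers to $E\to0$ and is uniform over the models satisfying (I1)-(I4), and the constants in $O(\eps)$ depend only on $V_0$. Fix a well $D$, a channel $b$ leaving it, and $z\ge1$. Define
\[
u(x)=\E_x\big[\exp(-zE^{d-1}\tau_1);\ \tau_1<\infty,\ a_1=b\big].
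\]
Let $P_t$ be the semigroup. The Markov property gives $|P_tu(x)-u(x)|\le zE^{d-1}t+\PP_x(\tau_1\le t)$, and the last term has integral at most $t\sum_a\Phi_a$. Hence
\[
\int\E_x|u(X_t)-u(x)|^2\,d\mu_E=2\int u\,(u-P_tu)\,d\mu_E\le CztE^{d-1}.
\]
By Lemma~\ref{poincare} there are constants $c_a\in[0,1]$ with
\begin{equation}\label{const}
\int_{\{q\in G_a\}}|u-c_a|\,d\mu_E=o(1).
\end{equation}
We now transfer~\eqref{const} to the rest of the well, and to the entrance channels. Let $D(a)=D$.

Write $g(x)$ for the probability in (I3). Then
\[
g(x)\,|u(x)-c_a|\le\E_x\int_0^T1_{G_a}(q_t)\big(|u(x)-u(X_t)|+|u(X_t)-c_a|\big)\,dt,
\]
so $\int g\,|u-c_a|\,d\mu_E=o(1)$ by stationarity. By (I4), $g$ and $u$ vanish on $\Sigma_E(D)\setminus\mathcal A_D$. With (I3), this gives $\int_{\mathcal A_D}(1-g)\,d\mu_E\le2\eps$ and $|\mu_E(\mathcal A_D)-\Omega(D)|\le\eps$. Therefore
\begin{equation}\label{bulk}
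\int_{\Sigma_E(D)}u\,d\mu_E=c_a\,\Omega(D)+O(\eps)+o(1).
\end{equation}
In particular the $c_a$ with $D(a)=D$ are within $O(\eps)+o(1)$ of a common value $\bar c$.

Next start from $\nu_a$, and let $\sigma$ be the time of the second collision after reaching $\frac12G_a$. By (I2) and Lemma~\ref{spread}, outside an event of probability $2\eps$ we have $\sigma<\tau_1$ and $\sigma\le1+1/E$, and $X_\sigma$ lies over $G_a$ with a uniformly absolutely continuous law. Since $d\ge3$, we have $E^{d-1}\sigma=o(1)$ there. The strong Markov property and~\eqref{const} give
\begin{equation}\label{entrance}
\int|u-c_a|\,d\nu_a\le2\eps+o(1).
\end{equation}

By~\eqref{kac} and the invariance of $\nu$,
\[
zE^{d-1}\int_{\Sigma_E(D)}u\,d\mu_E=\Phi_b-\sum_{a:\,D(a)=D}\Phi_a\int u\,d\nu_a .
\]
Insert~\eqref{flux}, \eqref{bulk} and~\eqref{entrance}. Since $\sum_{a:\,D(a)=D}\varphi_a=\Omega(D)\kappa_D$, we find $\bar c=\kappa_b/(\kappa_D+z)+O(\eps)+o(1)$. Thus
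\begin{equation}\label{onestep}
\int\Big|u-\frac{\kappa_b}{\kappa_D+z}\Big|\,d\nu_a=O(\eps)+o(1)\qquad\hbox{whenever }D(a)=D.
\end{equation}
The fraction is the value of the same one step functional for KMC.

For a functional $F_r$ of length $n$, condition on the state at crossing $n-1$. This state has law $\nu$, so by~\eqref{onestep} we can replace the last factor by its KMC value at a cost of $O(\eps)+o(1)$. After $n\le r$ such steps we get $|\Lambda_r(\M,E)-\Lambda_r(\Omega)|\le Cr\eps+o(1)$. Summing with weights $2^{-r}$ completes the proof.
\endproof

\subsection{Stability}
The next lemma provides (I2).

\begin{lemma}\label{launch}
Let $U\in\V$ and $\eps>0$. Let $G_a$ be centered at a point $y\in K$ of the unstable branch $a$ of $U$, and let $O$ be a neighborhood of the closed arc of this branch from the saddle point to $y$. There is $\eta>0$ such that (I2) holds for $0<E\le\eta$, for every model whose potential is within $\eta$ of $U$ in $C^2(O)$ and whose total strength is at most $\eta$.
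\end{lemma}

\begin{proof}
Consider a sequence of such models and energies with $\eta\to0$, and let $a$ correspond to $p_1>0$. After dividing $\xi$ by $\sqrt E$, the flow and $\nu_a$ converge to those of the linear part of~\eqref{local}. For the linear flow, $q_1(t)=p_1(0)\sinh(\lambda t)/\lambda>0$, and the trajectory enters the interior of $C^+$ in finite time. So by (L1), with probability tending to one, the trajectory reaches $\{|\xi|=r_1\}$ in a time $O(\log(1/E))$ without crossing again. We may take $r_1$ so small that this ball lies over $O$. Any limit of the exit points has energy $0$, and its backward trajectory for $U$ stays in the ball and in $C^+$. By (L2) it lies on the branch $a$.

The rest of the arc takes a bounded time. During this time the expected total change of momentum due to collisions is at most $C\eta$. The result follows from Gronwall's inequality.
\end{proof}

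Fix a smooth function $\chi_0$ which is $1$ near the discs and $0$ on $K$. Let $Q_E^\M$ be the law of the continuous path $(q_t,\chi_0(q_t)p_t)_{t\ge0}$ when the initial state is distributed by the finite measure $\mu_E$. We write $\M_n\to\M$ if the potentials converge uniformly near the discs and $Q^{\M_n}_{E_n}\to Q^\M_E$ weakly whenever $E_n\to E$ in $[0,E_0]$.

\begin{lemma}\label{continuity}
(a) If $\M_n$ is obtained from $\M$ by a change of potential tending to $0$ in $C^2$, and by adding clouds of total strength tending to $0$, then $\M_n\to\M$.

(b) Let $\M_n\to\M$. If (I3) holds for $\M$ on a compact set of energies, then for large $n$ it holds for $\M_n$ on a neighborhood of this set in $[0,E_0]$. Also, $\Lambda(\M_n,E)\to\Lambda(\M,E)$ uniformly on compact subsets of $(0,E_0]$.
\end{lemma}

\begin{proof}
(a) Generate the collisions of the common clouds by thinning one Poisson process. On a bounded time interval the added clouds change the momentum by $o(1)$ in mean. By Gronwall's inequality, the paths converge in probability.

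(b) The event in (I3) is open in path space, so its measure is lower semicontinuous. Compactness gives the first claim. For the second, let $E_n\to E>0$, and let $\psi\ge0$ be continuous with compact support in $(0,\infty)$ and integral one. By stationarity, $\Lambda_r\sum_a\Phi_a$ is the integral with respect to $Q_E^\M$ of
\[
\sum_{t\ \mathrm{a\ crossing\ time}}\psi(t)\,F_r(\hbox{the path after }t).
\]
Almost every path for $\M$ meets the discs only transversally, and every crossing is followed by infinitely many others. Near the discs $\dot q=p$, so at such a path the crossing times and channels depend continuously on the path. Apply Fatou's lemma to $F_r$ and to $1-F_r$. Since the total fluxes converge, so does $\Lambda_r$.
\end{proof}

\section{From random collisions to bumps}\label{sec:bumps}

Call $U\in\V$ {\em aperiodic} if, for every $E\in[0,E_0]$, the periodic points of its flow form a $\mu_E$-null set. Some such condition is needed below, since periodic trajectories make the Boltzmann-Grad limit non-Markovian~\cite{DR}.

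\subsection{Generic potentials}
For an open set $B$, let $\mathcal T_D(U,E,B)$ be the measure of the points of $\Sigma_E(D)$ whose trajectory for $U$ never meets $B$. Let $N_n$ be the open $1/n$-neighborhood of $\{x_1,\dots,x_k\}$. Let $\chi_n$ be smooth, supported in the large ball of Section~\ref{sec:class}, equal to $0$ near the $x_i$, and equal to $1$ near $\{V_0\le1\}\setminus N_n$. Outside $N_n$, the trajectories of $U-\eta\chi_n$ at energy $E$ are those of $U$ at energy $E+\eta$. In particular, for small $E$,
\begin{equation}\label{shift}
\mathcal T_D(U,E,B\cup N_n)=\mathcal T_D(U-E\chi_n,0,B\cup N_n).
\end{equation}
We call $U$ {\em generic for $B$} if it is aperiodic and is a continuity point of $\mathcal T_D(\cdot,0,B\cup N_n)$ for all $D$ and $n$.

\begin{lemma}\label{generic}
Let $B\subset K$ be open.

(a) The potentials which are generic for $B$ are dense in $\V$.

(b) If every unstable branch of $U\in\V$ meets $B$, then $\mathcal T_D(U,0,B\cup N_n)=\mathcal T_D(U,0,B)$ for large $n$.
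\end{lemma}

\begin{proof}
(b) By (L2), almost every trajectory of energy $0$ which starts over $N_n$ leaves the ball $\{|\xi|\le r_1\}$. As $n\to\infty$, the exit points tend to the unstable branches, again by (L2). So for large $n$ these trajectories meet $B$.

(a) Never meeting an open set is a closed condition on the potential and the initial point. So $\mathcal T_D(\cdot,0,B\cup N_n)$ is upper semicontinuous, and its continuity points are residual. It remains to show that aperiodicity is residual.

Let $\Pi_n(U,E)$ be the measure of the points with a period in $[1/n,n]$ whose trajectory avoids $N_n$. This is also upper semicontinuous. So for each $l$, the condition $\max_{0\le E\le E_0}\Pi_n(U,E)<1/l$ is open. Potentials which are polynomial near $\{V_0\le1\}$ are dense in $\V$. We will show that for such $U$ the periodic points are null at each $E\in(0,2E_0]$. Then $\Pi_n(U-\eta\chi_n,\cdot)=0$ on $[0,E_0]$ for small $\eta>0$, so the open conditions are dense, as required.

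We first find one trajectory in $\Sigma_E$ which is not periodic, following Conley~\cite{Conley}. Consider the neck $\{|q_1|\le r_2\}$ of $\Sigma_E$ near a saddle point, with $r_2$ small and $E_0\le r_2^2$. On the faces $q_1=\pm r_2$, the acceleration $\ddot q_1$ has the sign of $q_1$. So trajectories leave the neck transversally. The entrance set $\{q_1=-r_2,\ p_1>0\}$ is connected, and the points in it which leave through either given face form an open subset. Points with small $p_1$ leave on the left. By (L1) and time reversal, the trajectory through $q=0$, $p=(\sqrt{2E},0,\dots,0)$ passes from left to right. Hence some trajectory enters and never leaves, and it is not periodic.

Let $\Xi$ be the Hamiltonian vector field and $\alpha=p\cdot dq-\eta\,d(p\cdot\nabla U)$. For small $\eta>0$,
\[
\alpha(\Xi)=|p|^2-\eta\,p\cdot\nabla^2U\,p+\eta|\nabla U|^2>0\quad\hbox{on }\Sigma_E .
\]
The flow $\psi_s$ of $\Xi/\alpha(\Xi)$ on $\Sigma_E$ is analytic, and it preserves $\alpha$ by Cartan's formula. Suppose the periodic points have positive measure. Countably many local return maps account for all of them. So one analytic return map $y\mapsto\psi_{s(y)}(y)$, defined on a connected open piece of a transversal, fixes a set of positive measure, and is therefore the identity. Pulling back $\alpha$ gives $ds=0$. Thus $\psi_s$ is the identity on an open set, for some fixed $s>0$. By analyticity it is the identity on all of $\Sigma_E$, which is a contradiction.
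\end{proof}

\subsection{A Boltzmann-Grad limit, uniform in the energy}

\begin{proposition}\label{BG}
Let $\M=(U;(\rho,A),(\rho',A'))$, where $U$ is aperiodic, $\|U-V_0\|_\infty+A<\eta_0$, and $\rho\not\equiv0$ and $\rho'$ have disjoint supports. There are smooth functions $W_N$, supported within distance $o(1)$ of $\mathrm{supp}\,\rho$, such that
\[
0\le W_N\le A,\qquad \|\nabla W_N\|_{L^1}\le CA\|\rho\|_\infty,\qquad (U+W_N;(\rho',A'))\to\M .
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_N$ be independent with density $\rho/\!\int\!\rho$, and define $\ell$ by $N\ell^{d-1}=\int\rho$. Put
\[
W_N(q)=\sum A\,w\big((q-y_i)/\ell\big),
\]
where the sum is over those $y_i$ which are more than $2\ell$ from all the others. The stated bounds hold, and $\|\nabla^2W_N\|_\infty\le C\ell^{-2}$. We show in three steps that the convergence holds almost surely.

{\em Step 1: no recollisions.} We claim that almost surely, for the stationary process $\M$, the position of a collision is visited at no other time. By time reversal it is enough to treat earlier times.

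The initial state of each free flight has an absolutely continuous law. The trajectories on which $p$ vanishes somewhere form a null set, of dimension at most $d<2d-1$. So almost surely the full Newtonian trajectory of a flight is not periodic, and $p\ne0$ on it. Such a trajectory passes through a given position at most countably many times, and the outgoing direction at a collision has no atoms. Hence almost surely no flight lies on the trajectory of an earlier flight, or on its reversal.

Now extend a given flight for all later times, and suppose that its position at time $t$ was visited at a time $t'<t$. The two speeds are equal. We cannot have $p_t=\pm p_{t'}$. For different flights this was just excluded, and within one flight it would give a periodic trajectory or a zero of $p$. So the two velocities are linearly independent, and such pairs $(t',t)$ are isolated. There are thus countably many such $t$. The time of the next collision has a density, and the claim follows.

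{\em Step 2: convergence on average.} This is the change of variables of Gallavotti~\cite{Gallavotti}, combined with Fatou's lemma as in~\cite{Spohn}. Let $E_N\to E$, and fix a time $T$ and an initial position and direction. A {\em history} lists the times $t_1<\dots<t_n<T$ of the collisions, their vectors $\n_l$, and their clouds $\rho_l\in\{\rho,\rho'\}$. For $\M$ it has density
\begin{equation}\label{history}
\prod_{l=1}^n\rho_l(q_{t_l})\,(p_{t_l-}\cdot\n_l)_+\ \exp\Big(-v_*\int_0^T(\rho+\rho')(q_t)\,|p_t|\,dt\Big).
\end{equation}
Given a history, build a path $(q^\ell,p^\ell)$ at energy $E_N$ as follows. At a collision with $\rho'$, apply $S_{A'}$. At a collision with $\rho$, place a bump with center $\bar y_l=q^\ell_{t_l}+\ell\n_l$ and pass through it. In units of $\ell$ the force from $U$ is $O(\ell)$, so the path $q^\ell$ converges uniformly to the path of $\M$. By Step 1, for almost every initial condition and history, and for small $\ell$, the path $q^\ell$ meets each bump only during its own passage. It is then the true path for $U+W_N$, provided the $\bar y_l$ are among the $y_i$, and all other $y_i$ avoid the $\ell$-neighborhood of the path and the balls $B(\bar y_l,3\ell)$.

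The $\ell$-neighborhood of a curve of length $L$ has volume at most $v_*\ell^{d-1}L+C\ell^d$. Applying this to short pieces of the path, we see that the excluded set has $\rho$-mass at most
\[
\ell^{d-1}\Big(v_*\int_0^T\rho(q_t)|p_t|\,dt+o(1)\Big).
\]
The map from the $(t_l,\n_l)$ to the centers $\bar y_l$ is triangular, with Jacobian $\prod\ell^{d-1}\,p^\ell_{t_l}\cdot\n_l$. It is injective on the histories considered, because the history can be read off the true path. Since $N\ell^{d-1}=\int\rho$, the density of the history, averaged over the $y_i$, has lower limit at least~\eqref{history}.

Let $F$ be a continuous functional of the path on $[0,T]$, with values in $[0,1]$. Write $\Psi_N(E)$ for its integral with respect to the path measure of $(U+W_N;(\rho',A'))$. The total masses converge, and~\eqref{history} has integral one. Fatou's lemma, applied to $F$ and to $1-F$, gives
\begin{equation}\label{annealed}
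\E\,\Psi_N(E_N)\to\int F\,dQ_E^\M .
\end{equation}

{\em Step 3: concentration.} Let $F$ also be Lipschitz. Moving one $y_i$ changes $W_N$ only in two balls of radius $3\ell$. By stationarity, the paths which meet these balls before time $T$ have measure at most $C\ell^{d-1}\le C/N$. So $\Psi_N(E)$ changes by at most $C/N$. The bounded differences inequality~\cite{McDiarmid} gives
\[
\PP\big(|\Psi_N(E)-\E\Psi_N(E)|>\eta\big)\le2\exp(-c\eta^2N).
\]
To compare two energies, use the same initial position and direction, and thin the same Poisson process. The initial momenta and the Liouville densities differ by at most $C|E-E'|^{1/2}$. The distance $|q-q'|/\ell+|p-p'|$ grows at exponential rate at most $C/\ell$ between collisions, and by a bounded factor at a common collision. The rate of collisions which are not common is at most $C$ times this distance. Therefore
\[
|\Psi_N(E)-\Psi_N(E')|\le\exp(C/\ell)\,|E-E'|^{1/2}.
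\]
So it suffices to control $\exp(C/\ell)$ energies. Since $d\ge3$, we have $1/\ell\le C\sqrt N$. By the Borel-Cantelli lemma, $\sup_E|\Psi_N(E)-\E\Psi_N(E)|\to0$ almost surely. Countably many $F$ and $T$ determine weak convergence, so with~\eqref{annealed} the proof is complete.
\end{proof}

\section{Construction of the potential}\label{sec:proof}

\subsection{The induction}
Put $\eps_j=2^{-j-3}\,\delta\,\min(1,\min_Dv(D))$. We construct models $\M_j=(U_j;(\rho_j,A_j))$, energies $E_j\downarrow0$, and connected open sets $B_{j,a}\subset D(a)$ with union $B_j$. For $j\ge1$, $B_{j,a}=4G_{j,a}$ is a ball, and $\rho_j$ is a positive constant on $\bigcup_a2G_{j,a}$ and is supported in $\bigcup_a3G_{j,a}$. Let
\[
\Omega_j(D)=\mu_0\{x\in\Sigma_0(D):\hbox{ the $U_j$-trajectory of $x$ meets }B_j\}.
\]
The following properties will hold.
\begin{itemize}
\item[(B1)] $U_j$ is generic for $B_j$, and its unstable branch $a$ meets $B_{j,a}$.
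\item[(B2)] If $D(a)=D(a')$, there is a subset of $\Sigma_0$ of positive measure from which $\M_j$ reaches $B_{j,a}$ with positive probability and $B_{j,a'}$ with positive probability.
\item[(B3)] $\Omega_0(D)>(1-\delta/4)v(D)$, and $\Omega_j(D)>\Omega_{j-1}(D)-\eps_{j-1}$ for $j\ge1$.
\item[(B4)] Let $j\ge1$. Add to $\M_j$ any clouds of small enough total strength, supported in $B_j$ and vanishing on $\bigcup_a2G_{j,a}$. The resulting model $\M$ satisfies
\[
\|\Lambda(\M,E)-\Lambda(\Omega_{j-1})\|\le C_0\,\eps_{j-1},\qquad 0<E\le E_j.
\]
\end{itemize}
To start, take $B_{0,a}=O_{D(a)}$, $G_{0,a}=\emptyset$ and $\rho_0=0$, and let $U_0$ be generic for $B_0$ and very close to $V_0$. Then (B1) and (B2) hold, and (B3) follows from the semicontinuity of $\mathcal T_D$. Suppose now that stage $j$ is complete. The order of the choices below matters: $E_{j+1}$ is fixed before the size of the bumps.

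{\em Step 1: spread the old cloud.} Choose connected open sets $B'_a\Subset B_{j,a}$ containing $\overline{3G_{j,a}}$, with union $B'$. Take them so large that the branch $a$ meets $B'_a$, that (B2) holds for them, and that in each well
\begin{equation}\label{most}
\mu_0\{x\in\Sigma_0(D):\hbox{ the $U_j$-trajectory of $x$ meets }B'\}>\Omega_j(D)-\eps_j .
\end{equation}
Let $\tilde\rho_j$ be $\rho_j$ plus a small smooth function which is positive exactly on $B'\setminus\bigcup_a\overline{2G_{j,a}}$. Thus $\{\tilde\rho_j>0\}=B'$.

{\em Step 2: place a new cloud.} The branch $a$ enters $B_j$ before it meets $\overline{B'}$. Choose a point of the branch in $B_j$ such that the arc up to that point misses $\overline{B'}$. Center at this point a ball $G_{j+1,a}$ of radius at most $2^{-j}$, so small that $B_{j+1,a}=4G_{j+1,a}\Subset B_j\setminus\overline{B'}$.

From now on (I1)-(I4) refer to these balls, with $\eps=\eps_j$, $\Omega=\Omega_j$ and $M=\|U_j\|_{C^2(K)}+1$. Theorem~\ref{ideal} gives $\rho_*$, which we take as the constant value of $\rho_{j+1}$. Lemma~\ref{launch} gives $\eta$, for a neighborhood of the arcs whose closure misses $\overline{B'}$. Define
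\[
\M_j^+=\big(U_j;\ (\tilde\rho_j,A_j),\ (\rho_{j+1},A_{j+1})\big).
\]
We take $\tilde\rho_j-\rho_j$ and $A_{j+1}\le A_j/2$ so small that the new cloud has strength less than $\eta/2$, that (B4) applies to $\M_j^+$ if $j\ge1$, and that, by Lemma~\ref{continuity},
\begin{equation}\label{close1}
\|\Lambda(\M_j^+,E)-\Lambda(\M_j,E)\|\le\eps_j,\qquad E_j\le E\le E_0 .
\end{equation}

{\em Step 3: condition (I3).} Consider $\M_j^+$ at energy $0$. Let $g(x)$ be the probability that the total time spent in $G_{j+1,a}$ is finite. Then $P_tg=g$, so $g(X_t)=g(X_0)$ almost surely for the stationary process. By Poincar\'e recurrence, $g=0$ almost everywhere over $G_{j+1,a}$. By Lemma~\ref{poincare} and connectedness, $g$ is almost everywhere a constant $g_b$ over each $B'_b$. It then equals $g_b$ at almost every point from which $B'_b$ can be reached.

Trajectories near the branch $a$ go from $G_{j+1,a}$ to $B'_a$, so $g_a=0$. By (B2), $g_b=0$ whenever $D(b)=D(a)$. Hence $g=0$ almost everywhere on the set in~\eqref{most}. It follows that for some $T$, (I3) holds for $\M_j^+$ at $E=0$. By Lemma~\ref{continuity}, it holds on an interval $[0,E']$.

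{\em Step 4: condition (I4).} By (B1) and Lemma~\ref{generic}(b), for some $n$ we have
\[
\mathcal T_D(U_j,0,B_j\cup N_n)=\mu_0(\Sigma_0(D))-\Omega_j(D).
\]
By genericity and~\eqref{shift}, $\mathcal T_D(U,E,B_j\cup N_n)$ is within $\eps_j/2$ of this value for $U$ in a neighborhood $\mathcal U_j$ of $U_j$ and for small $E$. The trajectories it counts cross no disc when $E$ is small, and they do not depend on what happens in $B_j$. Let $\mathcal A_D$ be their complement in $\Sigma_E(D)$. Adding a nonnegative function to the potential can only decrease $\mu_E(\Sigma_E(D))$. So, after shrinking $\mathcal U_j$ and $E'$:
\begin{equation}\label{upper}
\begin{array}{c}
\hbox{(I4) holds for $E\le E'$ and the potential $U+W$, whenever $U\in\mathcal U_j$,}\\
\hbox{$W\ge0$, and $W$ and all the clouds are supported in $B_j$.}
\end{array}
\end{equation}

{\em Step 5: replace the old cloud by bumps.} Theorem~\ref{ideal}, with $A=A_{j+1}$ and the $T$ of Step 3, gives $E_*$. Put $E_{j+1}=\min(E_*,E',\eta,E_j/2)$. Apply Proposition~\ref{BG} to $\M_j^+$ and the cloud $(\tilde\rho_j,A_j)$, and let $W^{(j)}=W_N$ for a large $N$. Then use Lemma~\ref{generic}(a) to choose a small smooth $R^{(j)}$ such that
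\[
U_{j+1}=U_j+W^{(j)}+R^{(j)}
\]
is generic for $B_{j+1}$. For large $N$, the support of $W^{(j)}$ lies in $B_j$, and misses $B_{j+1}$ and the neighborhood of the arcs. By Lemma~\ref{continuity}, we can choose $N$ and then $R^{(j)}$ so that $\M_{j+1}$ satisfies (I3) on $[0,E_{j+1}]$, and
\begin{equation}\label{close2}
\|\Lambda(\M_{j+1},E)-\Lambda(\M_j^+,E)\|\le\eps_j,\qquad E_{j+1}\le E\le E_0 .
\end{equation}

We check the four properties at stage $j+1$. Near the arcs the potential has changed only by $R^{(j)}$, so (B1) holds. By (I3) at $E=0$, each $G_{j+1,a}$ can be reached from a set of measure greater than $\Omega_j(D)-\eps_j\ge(1-\delta/2)v(D)$. This is more than half of $\Sigma_0(D)$, which gives (B2). It also gives (B3), because there are no collisions before the trajectory meets $B_{j+1}$. Finally, let $\M$ be as in (B4) and $0<E\le E_{j+1}$. Then (I1) holds by construction, (I2) by Lemma~\ref{launch}, (I3) by Lemma~\ref{continuity}, and (I4) by~\eqref{upper}. So Theorem~\ref{ideal} gives (B4), and the induction is complete.

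\subsection{Proof of Theorem~\ref{mainthm}}
Each $R^{(j)}$ and each strength can be taken as small as we like. We choose them so that $R=U_0-V_0+\sum_jR^{(j)}$ converges in $C^\infty$ with all partial sums of $C^m$ norm less than $\eta_0/2$, so that $U_j+\sum_{i\ge j}R^{(i)}\in\mathcal U_j$ for every $j$, and so that $\sum_j\|\nabla W^{(j)}\|_{L^1}\le\delta$. Put
\[
W=\sum_jW^{(j)},\qquad V=V_0+R+W,\qquad Z=\bigcap_j\overline{B_j}.
\]
The series for $W$ converges uniformly, since $\sum_jA_j\le2A_0<\eta_0/2$, and it is locally finite outside $Z$. For $j\ge1$ the set $B_j$ is a union of $2k$ balls, whose radii tend to $0$. So $Z$ has at most $2k$ points. This proves (i).

Regard $V$ as a model without clouds. On a bounded time interval, almost every trajectory of $V$ avoids some $\overline{B_i}$. Outside $\overline{B_i}$ we have $U_j\to V$ in $C^2$, and $\M_j$ has no collisions there for $j\ge i$. So $\M_j\to V$, and the proof of Lemma~\ref{continuity}(b) gives $\Lambda(\M_j,E)\to\Lambda(V,E)$ for each $E>0$.

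Let $j\ge1$ and $E_{j+1}\le E\le E_j$. We use (B4) for $\M_j^+$, then~\eqref{close2} at the stages $i\ge j$ and~\eqref{close1} at the stages $i\ge j+1$. This gives
\[
\|\Lambda(V,E)-\Lambda(\Omega_{j-1})\|\le C_0\,\eps_{j-1}+2\sum_{i\ge j}\eps_i .
\]
By (B3), the bounded sequence $\Omega_j(D)+\sum_{i<j}\eps_i$ increases. So $\Omega_j(D)$ has a limit $\Omega(D)$, and
\[
\Omega(D)\ge(1-\delta/2)\,v(D)\ge(1-\delta)\,\mu_0(\Sigma_0(D)).
\]
Hence $\Lambda(V,E)\to\Lambda(\Omega)$ as $E\downarrow0$. Conditioning on $a_0$ gives (iii).

It remains to identify $\Omega(D)$. Statement~\eqref{upper} involves only trajectories which avoid $B_j$, so it applies to $V$. It gives $\limsup_{E\downarrow0}\Omega_E(D)\le\Omega_j(D)+\eps_j$ for every $j$. On the other hand, \eqref{kac} with $f=1$, (iii) and Fatou's lemma give
\[
\liminf_{E\downarrow0}\Omega_E(D)\ge\sum_{a:\,D(a)=D}\varphi_a/\kappa_D=\Omega(D).
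\]
This proves (ii). \endproof

\begin{remark}
If $V$ is smoothed in small balls around $Z$, the resulting flows converge to that of $V$ in the same way as the $\M_j$ do. So there are $C^\infty$ potentials for which (iii) holds to any given accuracy on an interval of energies $[E',E'']$, where $E''$ depends only on the accuracy and $E'>0$ is as small as we wish.
\end{remark}

\section{Conclusion}

We have shown that the two hypotheses behind KMC and TAD can be consequences of Newton's equations alone, in any dimension $d\ge3$ and arbitrarily near any given landscape. In the limit there are no recrossings on the fast time scale, successive exits are Markovian with exponential waiting times, and the rates are those of TST. With strong collisions, the Arrhenius law then holds as long as the collision frequency is much larger than $\beta^{1-d}$.

The main question left open is whether the finitely many singular points can be removed. Our bumps become steeper at each stage, because their radius is chosen after their height. A smooth version would need much flatter bumps, and with them quantitative bounds on how soon a trajectory returns close to its own past. We do not know how to obtain such bounds for a general landscape.

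\end{document}
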